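\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Hper}{H_{\mathrm{per}}}
\newcommand{\Pper}{P_{\mathrm{per}}}
\newcommand{\hper}{h_{\mathrm{per}}}
\newcommand{\Piref}{\Pi_{\mathrm{ref}}}
\newcommand{\heff}{\hat h_{\mathrm{eff}}}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathcal E}

\title{Optimal Error Bounds in Space-Adiabatic Perturbation Theory\\ for Bloch Electrons}
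\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately an isolated family of Bloch bands decouples from the other bands in an electromagnetic field of strength $\eps$. The field only has to be bounded, the gap may be local, and the Bloch bundle may be nontrivial. If the derivatives of order $n-1$ of the macroscopic field are bounded by $M_n$, we obtain an almost invariant subspace and an effective hamiltonian of Peierls type with error $\min_n(C\eps)^nM_n$. This is $e^{-c/\eps}$ for constant or analytic fields. When the bands overlap in energy, the bound is optimal in every regularity class, up to the value of $C$.

For the bands below a spectral gap, we construct a subspace which is invariant up to $\exp(-(Z_*-o(1))/\eps)$ without assuming any regularity of the field. Here $Z_*$ is Zener's tunneling action. In dimension one this exponent is sharp for every crystal.
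\end{abstract}

\section{Introduction}

An electron in a crystal which is exposed to a weak external electromagnetic field is described on $L^2(\R^d)$ by
\begin{align}\label{eq:H}
\hat H:=\tfrac12\bigl(-i\nabla-A_0(x)-\lambda A(\eps x)\bigr)^2+V_\Gamma(x)+\phi(\eps x).
\end{align}
The parameter $\eps>0$ is small, and $\lambda\ge0$ regulates the external magnetic field $B=\dd A$. The crystal consists of a lattice $\Gamma$, with unit cell $\Lambda\ni 0$ and dual lattice $\Gamma^*$, and of the potentials $V_\Gamma$ and $A_0$.

\begin{assumption}[Crystal]\label{as:crystal}
$V_\Gamma$ is real, $\Gamma$-periodic and infinitesimally bounded with respect to $\Delta$. The vector potential $A_0$ is $C^1$, and $-i\nabla-A_0$ commutes with a unitary representation of $\Gamma$ of the form $\tau_\gamma\psi=e^{i\chi_\gamma}\psi(\cdot+\gamma)$, with $\chi_\gamma$ real and $C^2$.
\end{assumption}

The basic case is $A_0=0$. A constant magnetic field with rational flux is covered after passing to a sublattice. We write $\Hper$ for \eqref{eq:H} with $A=0$ and $\phi=0$.

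To measure the regularity of the external field, put $|f|_j:=\max_{|\beta|=j}\|\partial^\beta f\|_\infty$, maximized also over components. A \emph{weight sequence} is a sequence $M_n=n!\,m_n\in[1,\infty]$ with $M_0=M_1=1$ for which the ratios $m_n/m_{n-1}$ are nondecreasing. If one term is infinite, so are all later ones. The main examples are $M_n=n!^s$ with $s\ge1$.

\begin{assumption}[External fields]\label{as:fields}
$A$ and $\phi$ are $C^1$, and $F:=(\nabla\phi,\lambda B)$ satisfies $F\in C^{n-1}$ and $|F|_{n-1}\le M_n$ for all $n\ge1$ with $M_n<\infty$, where $M$ is a weight sequence.
\end{assumption}

Both $A$ and $\phi$ may be unbounded. If $M_n=\infty$ for $n\ge2$, the assumption only says that the microscopic field is bounded by $\eps$, so no slow variation is required. The operator $\hat H$ is essentially selfadjoint on $C_c^\infty(\R^d)$. Indeed, Leinfelder and Simader \cite{LS} prove this whenever the vector potential is in $L^4_{\rm loc}$ with divergence in $L^2_{\rm loc}$, and the scalar potential is a sum of two $L^2_{\rm loc}$ functions $q_1\ge-C(1+|x|^2)$ and $q_2\le0$, where $q_2$ has $\Delta$-bound less than one.

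Take a family of Bloch bands which is separated from the others at each crystal momentum. Panati, Spohn and Teufel \cite{PST} associated to it a projection $\Pi$ with $\|[\hat H,\Pi]\|=O(\eps^\infty)$, and an effective hamiltonian whose leading term is the Peierls substitution. They assumed $A,\phi\in C_b^\infty$. The main theorem of De Nittis and Lein \cite{DL}, which is our starting point, gives the same conclusion for $B,\phi\in C_b^\infty$. It takes $A_0=0$ and needs a trivial Bloch bundle, which is an extra hypothesis if $d\ge4$.

Later work has concentrated on nontrivial bundles. Freund and Teufel \cite{FT} treated magnetic Bloch bands in $d=2$ with error $O(\eps^\infty)$; their unitary map to the reference space requires bounded $A$. Cornean, Helffer and Purice \cite{CHP} allow any bundle and smooth magnetic fields without slow variation. They approximate the time evolution in an energy window with an error of order $\eps$. Cornean, Peluso and Thorn \cite{CPT} obtain $O(\eps^\infty)$ for constant magnetic fields on $\mathbb Z^2$, with a projection whose decay rate may degenerate as $\eps\to0$, and they ask for a continuum version.

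Transitions between bands are expected to be exponentially small, as is remarked in \cite{DL}. Such estimates are known in time-adiabatic theory \cite{N93,JP} and for analytic matrix-valued hamiltonians \cite{NS}. For \emph{spectral} projections of the unperturbed operator they are part of Nenciu's perturbation theory \cite{N02}, with unspecified constants. We know of none for \eqref{eq:H} under a local gap condition. What, then, is the true size of the error?

Our main result, Theorem~\ref{thm:main}, gives the almost invariant subspace, the intertwining unitary and the effective hamiltonian with error $\rho_M(C\eps)$, where
\begin{align*}
\rho_M(t):=\min_{n\ge1}t^nM_n .
\end{align*}
It holds in every dimension and for every Bloch bundle, and all its operators are exponentially localized uniformly in $\eps$. The error is $O(\eps^\infty)$ in the setting of \cite{DL}, $\exp(-c\eps^{-1/s})$ for Gevrey fields, and $e^{-c/\eps}$ for analytic or constant fields.

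There are now two cases. If the family overlaps in energy with another band, the regularity of the field really determines the error: for every such crystal with bounded $V_\Gamma$, Theorem~\ref{thm:lower} gives the lower bound $\rho_M(c\eps)$ in every class. If it does not overlap, regularity is irrelevant. Theorem~\ref{thm:zener} then gives the exponent of Zener's formula \cite{Z} as an operator norm bound for arbitrary bounded fields, and Theorem~\ref{thm:sharp} shows that this exponent is sharp for $d=1$. In one dimension the same action is familiar from complex WKB analysis for special classes of potentials \cite{BD,FK}. We leave two questions open: the best value of $C$ for overlapping bands, and lower bounds for strictly isolated bands when $d\ge2$.

The main step is to subtract from $\hat H$ the Peierls substitution of a trigonometric polynomial that runs through the local gap. This creates a true spectral gap. The subtracted term is grouped with the electric potential, and the iterated commutators with their sum can be estimated by hand. Several other ingredients are borrowed. The formal resolvent and its optimal truncation are in the spirit of \cite{Sj,N93,JP}. The gauge-covariant treatment of magnetic phases goes back to \cite{N91,N02}, and Parseval frames replace Wannier bases as in \cite{K,CMM,CHP}. Section~\ref{sec:zener} rests on weighted estimates of Agmon type \cite{Ag}.

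\medskip\noindent
In \textbf{Section~\ref{sec:calc}} we set up a calculus of exponentially localized operators, and in \textbf{Section~\ref{sec:gap}} we turn the local gap into a spectral gap. The main theorem is stated and proven in \textbf{Section~\ref{sec:main}}. Zener's exponent is derived in \textbf{Section~\ref{sec:zener}}, and \textbf{Section~\ref{sec:opt}} contains the lower bounds.

\section{Reformulating the problem}\label{sec:calc}

We work on the microscopic scale and put $a(x):=\lambda A(\eps x)$, $\varphi(x):=\phi(\eps x)$ and $b_{ij}:=\partial_ia_j-\partial_ja_i$. Then
\begin{align}\label{eq:fields}
|b|_j,\ |\nabla\varphi|_j\le\eps^{j+1}M_{j+1}.
\end{align}
The defining property of weight sequences implies
\begin{align}\label{eq:weights}
m_im_j\le m_{i+j},\qquad m_{i+1}m_{j+1}\le m_{i+j+1},\qquad M_n/M_{n-1}\ge n .
\end{align}
Unless we say otherwise, $C,c,\alpha,\eps_0$ denote positive constants which depend only on the crystal and the chosen bands, and $\eps\le\eps_0$. In particular, they do not depend on $M$.

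Let $D:=-i\nabla-A_0-a$, with components $D_1,\dots,D_d$, and let $D_0:=1$. Then $\hat H=H^a+\varphi$ with $H^a:=\frac12D^2+V_\Gamma$. By the diamagnetic inequality,
\begin{align}\label{eq:form}
\langle\psi,|V_\Gamma|\psi\rangle\le\tfrac14\|D\psi\|^2+C\|\psi\|^2
\end{align}
uniformly in $a$. We also use the unitaries
\begin{align*}
T_\nu:=e^{-i\int_{[x,x+\nu]}a}\,\tau_\nu=T_{-\nu}^*,\qquad\nu\in\Gamma .
\end{align*}

For bounded $X$, the statement $\|[\hat H,X]\|\le\eta$ includes that $X$ preserves the domain of $\hat H$. It is equivalent to $\|[e^{it\hat H},X]\|\le\eta|t|$ for all $t$. Such bounds pass, up to constants, to adjoints, bounded inverses and hence Riesz projections.

\subsection{Local operators}

Besides $L^2(\R^d)$ we need the spaces $\ell^2(\Gamma,\C^L)$. On these, functions act through their values on $\Gamma$, and $\tau_\gamma$ is the shift by $\gamma$. Let $1_\gamma$ be the indicator function of $\gamma+\Lambda$. For an operator $X$ between two of these spaces set
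\begin{align*}
\|X\|_\alpha:=\sum_{\nu\in\Gamma}e^{\alpha|\nu|}\sup_{\gamma\in\Gamma}\|1_{\gamma+\nu}X1_\gamma\|,\qquad
\|X\|^+_\alpha:=\sum_{i,j=0}^d\|D_iXD_j\|_\alpha ,
\end{align*}
the second norm being defined on $L^2(\R^d)$ only. Both are submultiplicative and dominate $\|X\|$. We call $X$ \emph{local} if $\|X\|_\alpha\le C$, and \emph{periodic} if it commutes with all $\tau_\gamma$. Two elementary facts will be used throughout.
\begin{enumerate}[(L1)]
\item For bounded real $w$ with $\|\nabla w\|_\infty\le\alpha$ one has $\|e^wXe^{-w}\|\le C_\alpha\|X\|_\alpha$. Conversely, a uniform bound on $\|e^wXe^{-w}\|$ for all such $w$ bounds $\|X\|_{\alpha'}$ for every $\alpha'<\alpha$. For Lipschitz $g$ one has $\|[g,X]\|\le C_\alpha\|\nabla g\|_\infty\|X\|_\alpha$.
\item If $X$ is local and $\|X^{-1}\|\le C$, then $X^{-1}$ is local.
\end{enumerate}
The first follows by summing over blocks. The second is the Combes--Thomas argument: $\|e^wXe^{-w}-X\|\le C\|\nabla w\|_\infty$ when the gradient is small, so $e^wX^{-1}e^{-w}$ is uniformly bounded.

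Let $\D$ be the space of vectors for which $\|1_\nu\psi\|$ decays faster than any power of $|\nu|$. Put $\D^1:=\{\psi: D_j\psi\in\D,\ 0\le j\le d\}$ and $\D^{-1}:=\sum_{j=0}^dD_j\D$. The operators $\varphi$ and $T_\nu$ act on all three spaces. By \eqref{eq:form}, $H^a$ maps $\D^1$ to $\D^{-1}$, while an operator with $\|X\|_\alpha^+<\infty$ maps $\D^{-1}$ to $\D^1$. Algebraic identities involving unbounded operators are understood on these spaces.

\subsection{Expansions in the transversal gauge}

Let $\theta_\gamma(x):=\int_{[\gamma,x]}a$. The Peierls substitution of a periodic local operator $X_0$ is
\begin{align*}
\Op(X_0):=\sum_{\nu\in\Gamma}e^{i\theta_\nu}X_0\,e^{-i\theta_\nu}1_\nu .
\end{align*}
It satisfies $\|\Op(X_0)\|_\alpha=\|X_0\|_\alpha$. On $\ell^2(\Gamma,\C^L)$ it multiplies the $(\gamma',\gamma)$ entry by $e^{i\int_{[\gamma,\gamma']}a}$, and so it preserves selfadjointness there.

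To view an operator from the site $\gamma$, we set $X^{(\gamma)}:=\tau_\gamma e^{-i\theta_\gamma}Xe^{i\theta_\gamma}\tau_\gamma^{-1}$. In $D$, $T_\nu$ and $\Op(X_0)$ this replaces $a$ by the transversal gauge
\begin{align}\label{eq:transv}
a_{\gamma,j}(x)=\sum_i\int_0^1b_{ij}(\gamma+sx)\,sx_i\,\dd s=O(\eps|x|).
\end{align}
Call $Y$ \emph{tame} if $\|1_\nu Y1_{\nu'}\|\le C\langle\nu'\rangle^qe^{-\alpha|\nu-\nu'|}$ for some $C,q,\alpha>0$. Tame operators act on $\D$, and they are closed under sums, products and adjoints.

\begin{definition}[Expansions]\label{def:exp}
An operator $X$, depending on $\eps$ and the fields, \emph{has an expansion with principal part $X_0$} if $X_0$ is periodic and local and if, for every $\ell\ge1$ with $M_\ell<\infty$ and every $\gamma\in\Gamma$,
\begin{align*}
X^{(\gamma)}=X_0+\sum_{1\le n<\ell}\eps^nX_n(\eps\gamma)+\eps^\ell Y .
\end{align*}
Here $X_n(r)$ is a polynomial in the $\partial^\beta F(r)$ which is homogeneous of degree $n$ when $\partial^\beta F$ is given degree $|\beta|+1$. Its coefficients are tame operators. They, and $X_0$, do not depend on $\eps$, $\gamma$ or the fields. The remainder $Y$ is tame with constants depending only on the crystal, the bands, $\ell$ and $M_\ell$.
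\end{definition}

\begin{lemma}\label{lem:calc}
\begin{enumerate}[(i)]
\item $T_\nu$ and $\Op(X_0)$ have expansions with principal parts $\tau_\nu$ and $X_0$.
\item Sums, products and adjoints of operators with expansions have expansions, with the corresponding principal parts. If $X$ has an expansion, so does $[\varphi,X]$, with principal part $0$.
\item If $X$ has an expansion, then $\|X-\Op(X_0)\|_\alpha\le C\eps$. In particular, $X$ is local.
\item If in addition $\|X^{-1}\|,\|X_0^{-1}\|\le C$, then $X^{-1}$ has an expansion with principal part $X_0^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), insert Taylor's formula for $F$ at $\eps\gamma$ into \eqref{eq:transv}, and expand the phases using $|e^{it}-\sum_{n<\ell}(it)^n/n!|\le|t|^\ell$. All terms grow at most polynomially in the positions. For (ii), multiply out the expansions, and note that $[\varphi,X]^{(\gamma)}=[\varphi(\gamma+\cdot)-\varphi(\gamma),X^{(\gamma)}]$, where Taylor's formula applies again.

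For (iii), the operator $X':=X-\Op(X_0)$ has principal part $0$. The case $\ell=1$ gives $\|1_{\gamma+\nu}X'1_\gamma\|=\eps\|1_\nu Y1_0\|\le C\eps e^{-\alpha|\nu|}$, and we decrease $\alpha$. For (iv), both inverses are local by (L2). Iterate the identity $(X^{(\gamma)})^{-1}=X_0^{-1}-X_0^{-1}(X^{(\gamma)}-X_0)(X^{(\gamma)})^{-1}$ $\ell$ times.
\end{proof}

By (iv) and Cauchy's formula, expansions are preserved by the holomorphic functional calculus along fixed contours on which the resolvents of $X$ and $X_0$ are uniformly bounded.

\section{The Bloch electron as an adiabatic problem with a true gap}\label{sec:gap}

\subsection{From a local gap to a spectral gap}

The Bloch bands $E_1(k)\le E_2(k)\le\dots$ are the eigenvalues of $\Hper$ on functions with $\tau_\gamma\psi=e^{ik\cdot\gamma}\psi$. They are continuous and $\Gamma^*$-periodic. We set $E_0:=-\infty$.

\begin{assumption}[Gap condition]\label{as:gap}
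The set $\I=\{I_-,\dots,I_+\}$ satisfies $E_{I_--1}(k)<E_{I_-}(k)$ and $E_{I_+}(k)<E_{I_++1}(k)$ for all $k$.
\end{assumption}

Let $N:=|\I|$, and let $\Pper$ be the projection onto these bands. The family is \emph{strictly isolated} if the ranges of its bands do not meet the ranges of the other bands.

By uniform approximation there are real trigonometric polynomials $\mu_\pm$ with
\begin{align*}
E_{I_--1}<\mu_-<E_{I_-}\qquad\text{and}\qquad E_{I_+}<\mu_+<E_{I_++1}.
\end{align*}
For a strictly isolated family we choose them constant. Let $\mu(k)=\sum_{\nu\in\Gamma_0}\mu_\nu e^{ik\cdot\nu}$, with $\Gamma_0$ finite, be one of the two. We split
\begin{align}\label{eq:split}
\hat H=K+S,\qquad K:=H^a-\mu^a,\qquad S:=\mu^a+\varphi,\qquad \mu^a:=\sum_{\nu\in\Gamma_0}\mu_\nu T_\nu .
\end{align}
For $a=0$ the operator $K$ becomes $K_0=\Hper-\sum\mu_\nu\tau_\nu$. Its bands are $E_n-\mu$, so $0\notin\spec K_0$. Moreover, $\Pper$ is the difference of the negative spectral projections of the two operators $K_0$. Write $R(z):=(z-K)^{-1}$ and $R_0(z):=(z-K_0)^{-1}$. The next lemma holds for any real trigonometric polynomial $\mu$, and its bounds only involve the magnetic field.

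\begin{lemma}[Stability of the gap]\label{lem:res}
Let $\mathcal K\subset\C\setminus\spec K_0$ be compact. Then $\sup_{z\in\mathcal K}\|R_0(z)\|_{\alpha_1}<\infty$ for some $\alpha_1>0$. For any such $\alpha_1$ and any $\alpha<\alpha_1$ there are $\eps_0$ and $C$ such that $|b|_0\le\eps_0$ implies
\begin{align*}
\mathcal K\cap\spec K=\emptyset,\qquad\sup_{z\in\mathcal K}\|R(z)\|^+_\alpha\le C .
\end{align*}
Furthermore, $R(z)$ has an expansion with principal part $R_0(z)$, uniformly in $z\in\mathcal K$.
\end{lemma}

\begin{proof}
Given any $\alpha_2>0$, the bound \eqref{eq:form} shows that for $z_*$ sufficiently negative
\begin{align*}
\operatorname{Re}\langle\psi,e^w(K-z_*)e^{-w}\psi\rangle\ge\tfrac14\|D\psi\|^2+\|\psi\|^2\qquad\text{whenever }\|\nabla w\|_\infty\le2\alpha_2 .
\end{align*}
By the Lax--Milgram lemma and (L1), $R_*:=R(z_*)$ satisfies $\|R_*\|^+_{\alpha_2}\le C$ uniformly in $a$.

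Let $D^0_j$ denote $D_j$ at $a=0$. By \eqref{eq:transv}, $K^{(\gamma)}-K_0=\sum_{i,j}D_i^0Z_{ij}D_j^0$, where the $Z_{ij}$ expand as in Definition~\ref{def:exp} with principal part $0$. The operators $D_i^0R_0(z_*)D_j^0$ and $D_j^0R_*^{(\gamma)}$ are tame. Iterating
\begin{align*}
R_*^{(\gamma)}=R_0(z_*)+R_0(z_*)(K^{(\gamma)}-K_0)R_*^{(\gamma)}
\end{align*}
shows that $R_*$ has an expansion.

Now put $X:=(z-K)R_*=1+(z-z_*)R_*$. Its principal part has the inverse $X_0^{-1}=1+(z_*-z)R_0(z)$. This inverse is local by (L2), and hence so is $R_0(z)=R_0(z_*)X_0^{-1}$. Given $\alpha_1$, take $\alpha_2=\alpha_1$. Both $X\Op(X_0^{-1})-1$ and $\Op(X_0^{-1})X-1$ are bounded in $\|\cdot\|_{\alpha_1}$, and they are $O(|b|_0)$ in $\|\cdot\|_0$ by Lemma~\ref{lem:calc}(iii). By H\"older's inequality they are small in $\|\cdot\|_\alpha$. Thus $X$ is invertible and $\|X^{-1}\|_\alpha\le C$. The remaining claims follow from Lemma~\ref{lem:calc}(iv) and
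\[
R(z)=R_*X^{-1}=R_*+(z_*-z)R_*X^{-1}R_* .\qedhere
\]
\end{proof}

\subsection{Iterated commutators with the slow part}

The operator $S$ is not small, but the derivation $\delta X:=[S,X]$ is.

\begin{lemma}\label{lem:comm}
Fix $\alpha>0$. If $1\le n\le1/\eps$ and $M_n<\infty$, then $\delta^nK=\sum_{i,j=0}^dD_iZ_{ij}D_j$ with
\begin{align*}
\|Z_{ij}\|_\alpha\le(C\eps)^nM_n .
\end{align*}
If $\mu$ is constant, this holds with $n!$ in place of $M_n$, for all $n\geq 1$.
\end{lemma}

\begin{proof}
Since $V_\Gamma$ commutes with $S$,
\begin{align*}
\delta^nK=\tfrac12\sum_{j=1}^d\sum_{l=0}^n\tbinom nl(\delta^lD_j)(\delta^{n-l}D_j)-\delta^n\mu^a .
\end{align*}
By \eqref{eq:weights} we have $\binom nlM_lM_{n-l}\le M_n$. It therefore suffices to bound $\delta^nD_j$ and $\delta^n\mu^a$ by $(C\eps)^nM_n$ in $\|\cdot\|_\alpha$ for $n\ge1$. For constant $\mu$ we have $\delta D_j=i\partial_j\varphi$ and $\delta^2D_j=\delta\mu^a=0$, which gives the last claim.

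In general, call $T=T_{\nu_1}\cdots T_{\nu_l}$ with $\nu_i\in\Gamma_0$ a word of length $l\ge0$. For a function $f$ set
\begin{align*}
N_n(f):=\sup\Bigl\{\frac{|f|_j}{(4\eps)^{n+j}M_{n+j}}:\ j\ge0,\ M_{n+j}<\infty\Bigr\}.
\end{align*}
We claim that $\delta^nD_j$ and $\delta^n\mu^a$ are sums of at most $C^n$ terms $fT$, where $T$ has length at most $n$ and $N_n(f)\le C^n$. This suffices, because $\|fT\|_\alpha\le C^n\|f\|_\infty$.

For $n=1$ the claim follows from \eqref{eq:fields} and
\begin{align*}
[\varphi,D_j]=i\partial_j\varphi,\quad[\varphi,T_\nu]=\bigl(\varphi-\varphi(\cdot+\nu)\bigr)T_\nu,\quad
[T_\nu,D_j]=\Bigl(\int_0^1\sum_ib_{ji}(\cdot+s\nu)\nu_i\,\dd s\Bigr)T_\nu .
\end{align*}
For the induction step let $T$ have length $l\le n$, and put $\bar\nu:=\sum\nu_i$. By Stokes' theorem, $TT_\nu=e^{i\Phi}T_\nu T$, where $\Phi(x)$ is a sum of $l$ magnetic fluxes through parallelograms of bounded size which translate with $x$. Hence
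\begin{align*}
[\varphi,fT]=\bigl(\varphi-\varphi(\cdot+\bar\nu)\bigr)fT,\qquad
[T_\nu,fT]=\bigl(f(\cdot+\nu)-f+(1-e^{i\Phi})f\bigr)T_\nu T .
\end{align*}
The mean value theorem gives $N_{n+1}(f(\cdot+\nu)-f)\le CN_n(f)$. The other two terms are products $gf$, and we check that in both cases
\begin{align}\label{eq:g}
|g|_i\le Cn(2\eps)^{i+1}M_{i+1}.
\end{align}
For $g=\varphi-\varphi(\cdot+\bar\nu)$ this is immediate from \eqref{eq:fields}. For $g=1-e^{i\Phi}$ we use the norm
\begin{align*}
\mathcal N(f):=\sum_{i:\,M_{i+1}<\infty}\frac{|f|_i}{i!\,(2\eps)^im_{i+1}},
\end{align*}
which is submultiplicative by the second inequality in \eqref{eq:weights}. As $|\Phi|_i\le Cn\eps^{i+1}M_{i+1}$, we have $\mathcal N(\Phi)\le Cn\eps$. Since $n\eps\le1$, it follows that $\mathcal N(1-e^{i\Phi})\le e^{\mathcal N(\Phi)}-1\le Cn\eps$. This implies \eqref{eq:g}.

Finally, we have
\begin{align*}
\tbinom{n+j+1}{i+1}M_{i+1}M_{n+j-i}\le M_{n+j+1}\qquad\text{and}\qquad n\tbinom ji\le(i+1)\tbinom{n+j+1}{i+1}.
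\end{align*}
Leibniz' rule and \eqref{eq:g} therefore give $N_{n+1}(gf)\le C\sum_i(i+1)2^{-i-1}N_n(f)\le CN_n(f)$. So $\delta$ turns each term into a bounded number of terms of the required form.
\end{proof}

\subsection{The reference space}

The Bloch--Floquet transform $(\mathcal F\psi)(k):=\sum_\gamma e^{-ik\cdot\gamma}(\tau_\gamma\psi)|_\Lambda$ turns periodic local operators into norm-continuous periodic functions of $k$. This applies to $\Pper$, which is local by Lemma~\ref{lem:res}. The ranges of the $\Pper(k)$ form the \emph{Bloch bundle}. The following is a version of the tight frames of \cite{K}.

\begin{lemma}\label{lem:frame}
For some $L\ge N$ there is a periodic local operator $W:\ell^2(\Gamma,\C^L)\to L^2(\R^d)$ with $WW^*=\Pper$. If the Bloch bundle is trivial, one can take $L=N$, and then $W^*W=1$.
\end{lemma}

\begin{proof}
By compactness there are compactly supported $g_1,\dots,g_L\in L^2(\R^d)$ such that the vectors $\Pper(k)(\mathcal Fg_j)(k)$ span $\ran\Pper(k)$ for each $k$. For a trivial bundle, approximating a continuous frame by trigonometric polynomials gives $L=N$. Let $J$ send the $j$th basis vector at the site $\gamma$ to $\tau_\gamma^{-1}g_j$, and put $Y:=\Pper J$. Then $YY^*+1-\Pper\ge c$, and $W:=(YY^*+1-\Pper)^{-1/2}Y$ is local by (L2). Each $W(k)$ is a partial isometry from $\C^L$ onto $\ran\Pper(k)$.
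\end{proof}

We fix $W$ and put $p:=W^*W$ and $\hper:=W^*\Hper W$. Then $p(k)$ is a projection of rank $N$, and on its range $\hper(k)$ has the eigenvalues $E_n(k)$, $n\in\I$. By Lemma~\ref{lem:calc}, $\Op(p)^2-\Op(p)=O(\eps)$. The \emph{reference projection}
\begin{align*}
\Piref:=1_{(1/2,\infty)}\bigl(\Op(p)\bigr)
\end{align*}
therefore has an expansion with principal part $p$. It does not depend on $\phi$.

For a trivial bundle $\Piref=1$, and the reference space $\ell^2(\Gamma,\C^N)$ is the Fourier transform of the one in \cite{DL}. For a nontrivial bundle, $\ran\Piref$ depends on the magnetic field, unlike the space of sections used in \cite{FT}.

\section{Construction of the effective quantum dynamics}\label{sec:main}

\subsection{Decoupling on the almost invariant subspace}

\begin{theorem}[Effective quantum dynamics]\label{thm:main}
Let Assumptions~\ref{as:crystal}, \ref{as:fields} and~\ref{as:gap} hold. There are $\eps_0,C,\alpha>0$, depending only on the crystal and $\I$, such that for $0<\eps\le\eps_0$ there exist
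\begin{enumerate}[(i)]
\item an orthogonal projection $\Pi$ on $L^2(\R^d)$ with $\|\Pi-\Op(\Pper)\|_\alpha\le C\eps$,
\item an operator $U$ with $U^*U=\Pi$, $UU^*=\Piref$ and $\|U-\Op(W^*)\|_\alpha\le C\eps$, and
\item a selfadjoint operator $\heff=\Piref\,\varphi\,\Piref+\hat h$ on $\ran\Piref$ with $\|\hat h-\Op(\hper)\|_\alpha\le C\eps$,
\end{enumerate}
which satisfy
\begin{align}
\|[\hat H,\Pi]\|&\le\rho_M(C\eps),\label{eq:main1}\\
\bigl\|\bigl(e^{-it\hat H}-U^*e^{-it\heff}U\bigr)\Pi\bigr\|&\le\rho_M(C\eps)\,|t|\qquad\text{for all }t\in\R.\label{eq:main2}
\end{align}
The operators $\Pi$, $U$ and $\hat h$ have expansions. In particular, whenever $M_\ell<\infty$,
\begin{align}\label{eq:hop}
\hat h_{\gamma+\nu,\gamma}=e^{i\int_{[\gamma,\gamma+\nu]}a}\Bigl(\sum_{0\le n<\ell}\eps^nh_n(\nu,\eps\gamma)+O\bigl(\eps^\ell e^{-\alpha_\ell|\nu|}\bigr)\Bigr).
\end{align}
Here $h_n(\nu,r)$ is a polynomial in the derivatives of $F$ at $r$, of degree at most $n$ in $\lambda$. The remainder and $\alpha_\ell>0$ also depend on $\ell$ and $M_\ell$. If the family is strictly isolated, $\rho_M(C\eps)$ can be replaced by $e^{-c/\eps}$, whatever $M$ is.
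\end{theorem}

We construct the projection first, then the unitary, and then the effective hamiltonian.

\begin{proposition}[Almost invariant projection]\label{prop:pi}
There is an orthogonal projection $\Pi$ satisfying \eqref{eq:main1} such that $\Pi$ and $H^a\Pi$ have expansions, with principal parts $\Pper$ and $\Hper\Pper$. For a strictly isolated family the commutator is at most $e^{-c/\eps}$.
\end{proposition}

\begin{proof}
\emph{The recursion.} Let $\mu$ be one of $\mu_\pm$. Fix a circle $\mathcal C$ through $0$, centered on the negative axis, which encloses the negative spectrum of $K$ for all $a$. Lemma~\ref{lem:res} applies to $\mathcal C$. For $z\in\mathcal C$ define
\begin{align*}
r_0:=R(z),\qquad r_{j+1}:=-(\delta r_j)R(z),\qquad\Pi_j:=\frac1{2\pi i}\oint_{\mathcal C}r_j\,\dd z ,
\end{align*}
with $r_{-1}:=0$ and $\Pi_{-1}:=0$. We claim that
\begin{align}\label{eq:left}
(z-K)r_j=\sum_{l=1}^j\frac1{l!}(\delta^lK)\,\partial_z^lr_{j-l}\qquad(j\ge1).
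\end{align}
Let $L_j$ and $L_j'$ denote the two sides, and set $L_0=L_0'=1$. Leibniz' rule for $\delta$ gives
\begin{align*}
L_{j+1}(z-K)=-(z-K)\delta r_j=-\delta L_j-(\delta K)r_j .
\end{align*}
Differentiating the recursion $l\ge1$ times gives $(\partial_z^lr_i)(z-K)=-l\,\partial_z^{l-1}r_i-\delta\partial_z^lr_{i-1}$. Therefore
\begin{align*}
L'_{j+1}(z-K)&=-(\delta K)r_j-\sum_{l=1}^j\frac1{l!}\Bigl((\delta^{l+1}K)\partial_z^lr_{j-l}+(\delta^lK)\,\delta\partial_z^lr_{j-l}\Bigr)\\
&=-(\delta K)r_j-\delta L_j' ,
\end{align*}
and \eqref{eq:left} follows by induction.

The right-hand side of \eqref{eq:left} is a $z$-derivative, so it integrates to zero. Together with $r_j(z-K)=-\delta r_{j-1}$ for $j\ge1$, this yields for all $j\ge0$
\begin{align}\label{eq:KPi}
K\Pi_j=\frac1{2\pi i}\oint_{\mathcal C}z\,r_j\,\dd z,\qquad\Pi_jK=K\Pi_j+\delta\Pi_{j-1}.
\end{align}
Hence $[\hat H,\Pi_j]=\delta\Pi_j-\delta\Pi_{j-1}$, and the sum telescopes:
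\begin{align}\label{eq:tele}
\Bigl[\hat H,\sum_{j<n}\Pi_j\Bigr]=\delta\Pi_{n-1}.
\end{align}

\emph{The estimates.} We have
\begin{align*}
\delta^lR=\sum_{k\ge1}\ \sum_{\substack{l_1+\dots+l_k=l\\ l_i\ge1}}\frac{l!}{l_1!\cdots l_k!}\,R(\delta^{l_1}K)R\cdots(\delta^{l_k}K)R .
\end{align*}
There are $2^{l-1}$ terms, and $\prod m_{l_i}\le m_l$. Lemmas~\ref{lem:res} and~\ref{lem:comm} thus give $\|\delta^lR\|^+_\alpha\le C(C\eps)^lM_l$ for $l\le1/\eps$.

Next let $i\in\{0,1\}$. By Leibniz' rule, $\delta^ir_j$ is a linear combination of the products $(\delta^{l_0}R)\cdots(\delta^{l_j}R)$ with $l_0+\dots+l_j=i+j$. There are at most $2^{i+2j}$ of them. Each coefficient is at most $(i+j)!/(l_0!\cdots l_j!)$ in modulus, since this is the number of ways to distribute the derivations among the factors. Consequently there is $C_1\ge1$ such that, for both signs,
\begin{align}\label{eq:rj}
\|\delta^ir_j\|^+_\alpha\le C_1(C_1\eps)^{i+j}M_{i+j}\qquad(i+j\le1/\eps).
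\end{align}

\emph{The truncation.} Let $2C_1\eps\le1$, and let $n\ge1$ be the largest minimizer of $(2C_1\eps)^nM_n$. The ratios $2C_1\eps M_j/M_{j-1}$ increase with $j$, and they are at most $1$ for $j\le n$. By \eqref{eq:weights} this forces $n\le1/\eps$. It also gives
\begin{align}\label{eq:tail}
\sum_{j=\ell}^n(C_1\eps)^jM_j\le2(C_1\eps)^\ell M_\ell\qquad(1\le\ell\le n).
\end{align}
Let $Q_\pm$ be the selfadjoint part of $\sum_{j<n}\Pi_j$ for $\mu=\mu_\pm$, and put $Q:=Q_+-Q_-$. The identity \eqref{eq:tele} holds on the core $C_c^\infty$ and has a bounded right-hand side. So \eqref{eq:rj} yields $\|[\hat H,Q]\|\le C\rho_M(2C_1\eps)$.

Each $r_j$ with $j<\ell$ has an expansion to order $\ell$ by Lemmas~\ref{lem:calc} and~\ref{lem:res}. For $j\ge1$ its principal part vanishes, because the $\tau_\nu$ commute with periodic operators. By \eqref{eq:KPi} the same is true of $\Pi_j$, $H^a\Pi_j$ and $H^a\Pi_j^*$. The terms with $j\ge\ell$ contribute $O(\eps^\ell)$ in $\|\cdot\|_\alpha$, by \eqref{eq:KPi}, \eqref{eq:rj} and \eqref{eq:tail}. If $\ell>n$, then $\eps>1/(2C_1M_\ell)$, and the bound on the remainder of order $\ell$ is trivial. Thus $Q$ and $H^aQ$ have expansions with principal parts $\Pper$ and $\Hper\Pper$.

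In particular $Q^2-Q=O(\eps)$, and we can define
\begin{align*}
\Pi:=\frac1{2\pi i}\oint_{|\zeta-1|=1/2}(\zeta-Q)^{-1}\dd\zeta .
\end{align*}
This orthogonal projection has an expansion, and $\|[\hat H,\Pi]\|\le C\|[\hat H,Q]\|$. The prefactor can be absorbed, because $C\rho_M(t)\le\rho_M(Ct)$ for $C\ge1$. Moreover $H^a\Pi=(H^aQ)g(Q)$, where $g(\zeta)=1/\zeta$ near $1$ and $g=0$ near $0$, so $H^a\Pi$ has an expansion too.

For a strictly isolated family, Lemma~\ref{lem:comm} allows us to use $j!$ in place of $M_j$ in \eqref{eq:rj} and in the choice of $n$. It remains to note that $\min_n(C\eps)^nn!\le e^{-c/\eps}$.
\end{proof}

\begin{proposition}[Map to the reference space]\label{prop:U}
There is an operator $U$ with $U^*U=\Pi$ and $UU^*=\Piref$ which has an expansion with principal part $W^*$.
\end{proposition}

\begin{proof}
The operator $Y:=\Piref\Op(W^*)\Pi$ has principal part $W^*$. Hence $Y^*Y+1-\Pi$ has principal part $1$, and it equals $1+O(\eps)$. Put $U:=Y(Y^*Y+1-\Pi)^{-1/2}$. Then $U$ has an expansion and $U^*U=\Pi$. The projection $UU^*$ is dominated by $\Piref$ and has the same principal part. The two therefore differ by less than $1$ in norm, so they coincide.
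\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statements (i), (ii) and \eqref{eq:main1} follow from the two propositions and Lemma~\ref{lem:calc}(iii). The operator
\begin{align*}
\hat H_{\rm d}:=\Pi\hat H\Pi+(1-\Pi)\hat H(1-\Pi)
\end{align*}
differs from $\hat H$ by a bounded symmetric operator of norm $\|[\hat H,\Pi]\|$. It is thus selfadjoint on the domain of $\hat H$, and it commutes with $\Pi$. Define $\heff:=U\hat H_{\rm d}U^*$ on $\ran\Piref$. Duhamel's formula gives \eqref{eq:main2}.

Since $H^a\Pi$ is local, $U^*$ maps $\D$ into the domain of $\hat H$. On $\Piref\D$ we find
\begin{align*}
\heff=\Piref\,\varphi\,\Piref+\hat h,\qquad\hat h:=U(H^a\Pi)U^*-\Piref[\varphi,U]U^* .
\end{align*}
As $[\varphi,\Piref]$ is bounded, $\Piref\D$ is a core for the right-hand side, so this is an identity of selfadjoint operators. By Lemma~\ref{lem:calc}, $\hat h$ has an expansion with principal part $\hper$. This proves (iii). Formula \eqref{eq:hop} is the $(\nu,0)$ entry of the expansion of $\hat h^{(\gamma)}$.
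\end{proof}

\subsection{Explicit rates and the Peierls substitution}

\begin{corollary}
Let Assumptions~\ref{as:crystal} and~\ref{as:gap} hold, and let $A$ and $\phi$ be fixed $C^1$ potentials. As $\eps\to0$, the error $\rho_M(C\eps)$ in \eqref{eq:main1} and \eqref{eq:main2} can be replaced by
\begin{enumerate}[(i)]
\item $O(\eps^\ell)$ if $F\in C_b^{\ell-1}$, and $O(\eps^\infty)$ if $F\in C_b^\infty$;
\item $\exp(-c\eps^{-1/s})$ if $|F|_n\le r^{n+1}n!^s$ for some $r>0$, $s\ge1$ and all $n$;
\item $e^{-c/\eps}$ if $F$ extends to a bounded holomorphic function on a strip around $\R^d$, and in particular for constant electric and magnetic fields.
\end{enumerate}
Here the constants depend on the bounds for $F$.
\end{corollary}

\begin{proof}
Replacing $(\eps,A,\phi)$ by $(r\eps,A(\cdot/r),\phi(\cdot/r))$ leaves $\hat H$ unchanged and divides $|F|_{n-1}$ by $r^n$. So we may assume $|F|_0\le1$. In case (i), the finite bounds are then dominated by a weight sequence. In case (ii) we may take $M_n=n!^s$, and the choice $n=\lfloor(et)^{-1/s}\rfloor$ gives $\rho_M(t)\le e^{-n}$ for small $t$. Case (iii) reduces to $s=1$ by Cauchy's estimates.
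\end{proof}

For a single band $E_*(k)=\sum_\nu\hat E_*(\nu)e^{ik\cdot\nu}$ with trivial bundle, we have $L=1$ and $\hper=\sum_\nu\hat E_*(\nu)\tau_\nu$. The effective hamiltonian on $\ell^2(\Gamma)$ is then
\begin{align*}
(\heff\psi)(\gamma)=\sum_\nu\hat E_*(\nu)\,e^{-i\int_{[\gamma,\gamma+\nu]}a}\,\psi(\gamma+\nu)+\phi(\eps\gamma)\psi(\gamma)
\end{align*}
up to an operator of norm $O(\eps)$. This is the Peierls substitution, and \eqref{eq:hop} provides the corrections to it.

\section{Derivation of Zener's exponent}\label{sec:zener}

In this section $\I=\{1,\dots,N\}$, and these bands lie below a spectral gap $(E_-,E_+)$ of $\Hper$. For $E$ in the gap let
\begin{align*}
\kappa(E):=\sup\bigl\{\alpha:\|(E-\Hper)^{-1}\|_\alpha<\infty\bigr\}
\end{align*}
be the decay rate of the Green's function. It is positive by Lemma~\ref{lem:res}, and lower semicontinuous by the Neumann series. For $d=1$ it is the modulus of the imaginary part of the quasimomentum. Zener's action is
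\begin{align*}
Z_*:=\int_{E_-}^{E_+}\kappa(E)\,\dd E .
\end{align*}
For small $|b|_0$, let $P$ be the spectral projection of $H^a$ below the middle of the gap. By Lemma~\ref{lem:res} with $\mu=0$ we have $\|P\|_\alpha^+\le C$, and $P=\Pper$ if $a=0$.

\begin{theorem}[Zener bound]\label{thm:zener}
Let Assumption~\ref{as:crystal} hold and let $0<Z<Z_*$. There are $\eps_0$ and $C$, depending only on the crystal, the gap and $Z$, with the following property. If $a$ and $\varphi$ are $C^1$ with $|b|_0\le\eps_0$ and $|\nabla\varphi(x)|\le\eps\le\eps_0$ for all $x$, then there is an orthogonal projection $\Pi$ with
\begin{align*}
\|\Pi-P\|\le C\eps,\qquad\|[\hat H,\Pi]\|\le Ce^{-Z/\eps}.
\end{align*}
\end{theorem}

This projection is not the one of Theorem~\ref{thm:main}, and we do not claim that it is local. It is built on the following picture. At total energy $\omega$, the electron belongs to the lower bands where $\omega-\varphi(x)$ lies below the gap. We cut space in the middle of the forbidden region and project onto energies near $\omega$ from \emph{both} sides. Each side contributes half of the exponent.

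\begin{proof}
\emph{Step 1: the weight.} By lower semicontinuity there is a continuous function $\kappa_1$ with compact support in the gap such that $0\le\kappa_1<\kappa$ and $\int\kappa_1>Z$. Let $J$ be a compact interval in the gap whose interior contains this support. Cover $J$ by finitely many sets to which Lemma~\ref{lem:res} applies. This gives $\eta_1>0$ such that, for small $\eps_0$,
\begin{align}\label{eq:unif}
\|(E-H^a)^{-1}\|^+_{\kappa_1(E)+\eta_1}\le C\qquad(E\in J).
\end{align}
Put $\sigma(E):=\min\{\int_{-\infty}^E\kappa_1,\int_E^\infty\kappa_1\}$. Choose $u_1<u_2$ in the interior of $J$ such that $\sigma\ge Z/2$ on $[u_1,u_2]$. Choose a smooth $f:\R\to[0,1]$ with $f=1$ on $(-\infty,u_1]$ and $f=0$ on $[u_2,\infty)$. For $\omega\in\R$ set
\begin{align*}
u:=\omega-\varphi,\qquad w:=\sigma(u)/\eps .
\end{align*}
Then $\hat H-\omega=H^a-u$, the function $w$ is bounded, and $|\nabla w|\le\kappa_1(u)$. All estimates below are uniform in $\omega$. We prove them for $\psi\in C_c^\infty$, and they extend to the domain of $\hat H$ by closure.

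Write $\mathcal N_w(\psi):=\|e^w\psi\|+\|e^w(\hat H-\omega)\psi\|$. Take $g:=\chi(u)e^w$ with $\chi\in C_c^\infty$ equal to $1$ on $J$. The identity
\begin{align*}
\operatorname{Re}\langle g^2\psi,(\hat H-\omega)\psi\rangle=\langle g\psi,(H^a-u)g\psi\rangle-\tfrac12\||\nabla g|\psi\|^2
\end{align*}
and \eqref{eq:form} give
\begin{align}\label{eq:cacc}
\|e^w1_J(u)D\psi\|\le C\mathcal N_w(\psi).
\end{align}
Now let $\chi$ be smooth with $\chi'$ supported in $J$. We have $[H^a,\chi(u)]=-\frac i2\bigl(D\cdot\nabla\chi(u)+\nabla\chi(u)\cdot D\bigr)$, where $\nabla\chi(u)=-\chi'(u)\nabla\varphi$. Hence
\begin{align}\label{eq:cut}
[H^a,\chi(u)]\psi=\sum_{j=0}^dD_jv_j,\qquad\|e^wv_j\|\le C_\chi\,\eps\,\mathcal N_w(\psi),
\end{align}
and the $v_j$ vanish where $\chi'(u)=0$. Both \eqref{eq:cacc} and \eqref{eq:cut} also hold with $w$ replaced by $0$.

\emph{Step 2: an Agmon estimate.} Choose finitely many smooth $\chi_l\ge0$, supported in closed intervals $J_l\subset J$ of length at most $\eta$, whose sum is at most $1$ and equals $1$ on the support of $\sigma$. Pick $\bar E_l\in J_l$. For small $\eta$ we have $\kappa_1\le\kappa_1(\bar E_l)+\eta_1$ on $J_l$. In the definition of $w$, replace $u$ by its nearest point in $J_l$. The resulting weight $w_l$ equals $w$ where $u\in J_l$, and $|\nabla w_l|\le\kappa_1(\bar E_l)+\eta_1$ everywhere. Apply \eqref{eq:unif} and (L1), with the weight $w_l$, to
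\begin{align*}
(H^a-\bar E_l)\chi_l(u)\psi=\chi_l(u)(\hat H-\omega)\psi+(u-\bar E_l)\chi_l(u)\psi+[H^a,\chi_l(u)]\psi .
\end{align*}
Using \eqref{eq:cut}, we obtain with $C_2$ independent of $\eta$
\begin{align*}
\|e^w\chi_l(u)\psi\|\le C_2\bigl(\|e^w(\hat H-\omega)\psi\|+\eta\|e^w\chi_l(u)\psi\|\bigr)+C_\eta\,\eps\,\mathcal N_w(\psi).
\end{align*}
Fix $\eta\le1/(2C_2)$ and use $\|e^w\psi\|\le\|\psi\|+\sum_l\|e^w\chi_l(u)\psi\|$. For small $\eps$ this gives
\begin{align}\label{eq:agmon}
\|e^w\psi\|\le C_3\bigl(\|\psi\|+\|e^w(\hat H-\omega)\psi\|\bigr).
\end{align}

Let $\E_\omega$ be the spectral projection of $\hat H$ for $[\omega-\eta_0,\omega+\eta_0]$, where $\eta_0\le1/(2C_3)$ is fixed. Since $(\hat H-\omega)\E_\omega=\E_\omega(\hat H-\omega)\E_\omega$, the estimate \eqref{eq:agmon} gives $\|e^w\E_\omega\|\le C_3+\frac12\|e^w\E_\omega\|$. The left-hand side is finite, so it is at most $2C_3$. By \eqref{eq:cacc}, also $\|e^w1_J(u)D\E_\omega\|\le C$. On the support of $\nabla f(u)$ we have $e^{-2w}\le e^{-Z/\eps}$. The formula for $[H^a,f(u)]$ now yields, in the sense of forms,
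\begin{align}\label{eq:two}
\|\E_\omega[\hat H,f(u)]\E_\omega\|\le Ce^{-Z/\eps}.
\end{align}

\emph{Step 3: comparison with $P$.} We show that, after decreasing $\eta_0$ by a fixed amount,
\begin{align}\label{eq:Pf}
\|(P-f(u))\E_\omega\|\le C\eps .
\end{align}
Let $P^\perp:=1-P$, $v:=f(u)\psi$ and $\bar u:=\min\{u,u_2\}$. Then
\begin{align*}
(H^a-\bar u)v=f(u)(\hat H-\omega)\psi+[H^a,f(u)]\psi .
\end{align*}
We pair this with $P^\perp v$. Since $\bar u\le u_2$ and $J$ does not meet $\spec H^a$, we have
\begin{align*}
\langle P^\perp v,(H^a-\bar u)P^\perp v\rangle\ge c\sum_{j=0}^d\|D_jP^\perp v\|^2 .
\end{align*}
The cross term contains $P^\perp\bar uP=P^\perp[\bar u,P]$, which is $O(\eps)$ by (L1). With \eqref{eq:cut} we get
\begin{align*}
\|P^\perp f(u)\psi\|\le C_4\|P^\perp f(u)(\hat H-\omega)\psi\|+C\eps\,\mathcal N_0(\psi).
\end{align*}
If $\eta_0\le1/(2C_4)$, the absorption argument of Step~2 gives $\|P^\perp f(u)\E_\omega\|\le C\eps$. In the same way $\|P(1-f(u))\E_\omega\|\le C\eps$. For this one takes $v=(1-f(u))\psi$ and $\bar u=\max\{u,u_1\}$, and uses that $\bar u-H^a$ is coercive on $\ran P$. This proves \eqref{eq:Pf}.

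\emph{Step 4: the projection.} Take a real $\xi\in C_c^\infty(-\eta_0,\eta_0)$ with $\int\xi^2=1$, and put $\xi_\omega:=\xi(\hat H-\omega)$. Define the weak integrals
\begin{align*}
Q:=\int_\R\xi_\omega\,f(\omega-\varphi)\,\xi_\omega\,\dd\omega,\qquad\bar P:=\int_\R\xi_\omega\,P\,\xi_\omega\,\dd\omega .
\end{align*}
Because $\int\|\xi_\omega\psi\|^2\dd\omega=\|\psi\|^2$, the Cauchy--Schwarz inequality gives
\begin{align*}
\Bigl\|\int\xi_\omega X_\omega\xi_\omega\,\dd\omega\Bigr\|\le\sup_\omega\|\E_\omega X_\omega\E_\omega\| .
\end{align*}
So $\|[\hat H,Q]\|\le Ce^{-Z/\eps}$ by \eqref{eq:two}, and $\|Q-\bar P\|\le C\eps$ by \eqref{eq:Pf}. By Plancherel's theorem, $\bar P$ is the average of $e^{it\hat H}Pe^{-it\hat H}$ against the probability density $|\hat\xi(t)|^2/2\pi$. Hence $\|\bar P-P\|\le C\|[\varphi,P]\|\le C\eps$. The Riesz projection $\Pi:=1_{(1/2,\infty)}(Q)$ has the stated properties.
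\end{proof}

\section{Optimality of the error bounds}\label{sec:opt}

The lower bounds of this section apply to \emph{every} projection near $\Pper$, however it is constructed. They also show that \eqref{eq:main2} is optimal in the same sense, because a bound $\eta|t|$ there implies $\|[\hat H,\Pi]\|\le\eta$. In both theorems $A=0$, and the electric potential is chosen depending on $\eps$ within the admissible class.

\subsection{Overlapping bands}

\begin{theorem}[Optimality in every regularity class]\label{thm:lower}
Let Assumptions~\ref{as:crystal} and~\ref{as:gap} hold with $V_\Gamma$ bounded, and suppose that the family is not strictly isolated. There is $c>0$ with the following property. For every weight sequence $M$ and every $\eps>0$ there is $\phi\in C_b^\infty(\R^d)$ satisfying Assumption~\ref{as:fields} such that
\begin{align*}
\|[\hat H,\Pi]\|\ge\rho_M(c\eps)
\end{align*}
for all orthogonal projections $\Pi$ with $\|\Pi-\Pper\|\le c$.
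\end{theorem}

\begin{proof}
There are $n\in\I$ and $n'\notin\I$ with $E_n(k)=E_{n'}(k')=:E$ for some $k$ and $k'$. By the gap condition, $k-k'\notin\Gamma^*$. Let $\psi$ and $\psi'$ be the corresponding Bloch waves, with mean square $1$. They are continuous, and locally they satisfy an inequality of the form $|\Delta y|\le C(|y|+|\nabla y|)$. By Aronszajn's theorem \cite{Ar}, a nonzero solution of such an inequality cannot vanish on an open set. Hence $\overline{\psi'}\psi\not\equiv0$.

The function $e^{-i(k-k')\cdot x}\,\overline{\psi'}\psi$ is $\Gamma$-periodic, so it has a nonzero Fourier coefficient. Consequently there are $q\ne0$ and $\vartheta\in\{0,\pi/2\}$ such that the mean value of $\overline{\psi'}\psi\cos(q\cdot x+\vartheta)$ has modulus $c_0>0$. Put
\begin{align*}
\eta:=\rho_M(\eps/|q|),\qquad\phi(r):=\eta\cos(q\cdot r/\eps+\vartheta).
\end{align*}
Then $|\nabla\phi|_{j-1}\le\eta(|q|/\eps)^j\le M_j$ for all $j\ge1$, as required.

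Let $\psi_\varrho:=\varrho^{-d/2}\chi(\cdot/\varrho)\psi$, where $\chi\in C_c^\infty$ is real with $\|\chi\|=1$, and define $\psi'_\varrho$ likewise. As $\varrho\to\infty$, both are approximate eigenvectors of norm tending to $1$, for $\Hper$ with eigenvalue $E$ and for all $\tau_\nu$. They are therefore approximate eigenvectors of the two gapped operators $K_0$. It follows that $(1-\Pper)\psi_\varrho\to0$ and $\Pper\psi'_\varrho\to0$. Thus
\begin{align*}
|\langle\psi_\varrho',[\hat H,\Pi]\psi_\varrho\rangle|
&=|\langle\varphi\psi'_\varrho,\Pi\psi_\varrho\rangle-\langle\Pi\psi'_\varrho,\varphi\psi_\varrho\rangle|+o(1)\\
&\ge\eta\bigl(c_0-2\|\Pi-\Pper\|\bigr)+o(1).
\end{align*}
If $\|\Pi-\Pper\|\le c_0/4$, we conclude that $\|[\hat H,\Pi]\|\ge\frac{c_0}2\rho_M(\eps/|q|)\ge\rho_M\bigl(c_0\eps/(2|q|)\bigr)$.
\end{proof}

\subsection{Sharpness of Zener's exponent in dimension one}

\begin{theorem}[Sharp exponent]\label{thm:sharp}
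In the setting of Section~\ref{sec:zener}, let $d=1$ and $A_0=A=0$. Then
\begin{align*}
\lim_{\eps\to0}\ \eps\log\ \sup_{\|\varphi'\|_\infty\le\eps}\ \inf_{\|\Pi-\Pper\|\le1/4}\|[\Hper+\varphi,\Pi]\|=-Z_* ,
\end{align*}
where $\varphi$ ranges over real $C^1$ functions and $\Pi$ over orthogonal projections.
\end{theorem}

The upper bound is Theorem~\ref{thm:zener}. For the lower bound we build two wells, one for each edge of the gap, and move their levels past each other. The Wronskian argument for the level spacing is of the kind used in \cite{KS}.

\begin{proof}
\emph{Step 1: the potential.} Take $f$, $u_1$ and $u_2$ from the proof of Theorem~\ref{thm:zener}, for any one value of $Z$. Let $0<\eta<1$ satisfy $E_-+2\eta<u_1$ and $u_2<E_+-2\eta$. Choose a smooth function $v$ with $|v'|\le1$ such that
\begin{align*}
v(r)&=r&&\text{for }E_-\le r\le E_+,\\
|v(r)-E_\pm|&\le\eta&&\text{for }\pm(r-E_\pm)\ge0,\\
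v(r)&=E_\pm\mp\eta&&\text{for }\pm(r-E_\pm)\ge3\eta .
\end{align*}
Set $g(x):=1-f(v(\eps x))$ and
\begin{align*}
\varphi_s:=-v(\eps\,\cdot)+sg,\qquad\hat H_s:=\Hper+\varphi_s,\qquad|s|\le\eps^{1/5}.
\end{align*}
Then $\|\varphi_s'\|_\infty\le\eps(1+o(1))$. Here and below $\eta$ is fixed, $\eps\to0$, and the estimates are uniform in $s$.

The potential $\varphi_s$ is constant near $\pm\infty$. So the spectrum of $\hat H_s$ in $(-\eta/2,\eta/2)$ is discrete, and it is simple because $d=1$. Let $\Omega:=\{x:E_--4\eta\le\eps x\le E_++4\eta\}$. A normalized eigenfunction $y$ whose eigenvalue is $o(1)$ has mass $o(1)$ outside $\Omega$. Indeed, let $\chi$ be a cutoff on the scale $1/\eps$ which equals $1$ on one component of $\R\setminus\Omega$ and is supported where $v(\eps x)$ is constant. Then $(\Hper-(E_\pm\mp\eta))\chi y=o(1)$, and $E_\pm\mp\eta$ lies in the gap.

\emph{Step 2: the level spacing.} We claim that distinct eigenvalues $\omega_1,\omega_2\in[-2\eps^{1/6},2\eps^{1/6}]$ of $\hat H_s$ satisfy
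\begin{align}\label{eq:spacing}
|\omega_1-\omega_2|\ge\Delta:=e^{-(Z_*+C'\eta)/\eps},
\end{align}
where $C'$ does not depend on $\eta$.

Let $\ell_0$ be the period and $\mathsf M(E)$ the monodromy matrix of $\Hper$. The Green's function is a product of Floquet solutions, so $e^{\ell_0\kappa(E)}$ is the spectral radius of $\mathsf M(E)$. This extends $\kappa$ continuously to $\R$. Since $\det\mathsf M(E)=1$, we have $\|\mathsf M(E)^n\|\le Cn\,e^{n\ell_0\kappa(E)}$ on $[E_--2,E_++2]$. Fix $n$ with $2Cn\le e^{n\ell_0\eta}$.

On a block of $n$ periods, the local energy $\omega_1-\varphi_s$ differs from a value $E$ of $v(\eps\,\cdot)$ on that block by $o(1)$. The transfer matrix of $\hat H_s-\omega_1$ across the block, and its inverse, therefore have norm at most $e^{n\ell_0(\kappa(E)+\eta)}$. Choose $x_0$ with $\int_{E_-}^{\eps x_0}\kappa=Z_*/2$. Multiplying the blocks produces a Riemann sum. Hence the transfer matrix between any two points of $\Omega$ on the same side of $x_0$ has norm at most
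\begin{align*}
\Theta:=e^{(Z_*/2+C''\eta)/\eps},
\end{align*}
with $C''$ independent of $\eta$.

Let $y_1,y_2$ be real normalized eigenfunctions for $\omega_1,\omega_2$, and let $Y_i:=(y_i,y_i')(x_0)$. Since $\|y_1\|_{L^2(\Omega)}\ge\frac12$, we have $|Y_1|\ge c\,\eps^{1/2}/\Theta$. The Wronskian satisfies
\begin{align*}
|\det(Y_1,Y_2)|=2|\omega_1-\omega_2|\Bigl|\int_{-\infty}^{x_0}y_1y_2\Bigr|\le2|\omega_1-\omega_2| .
\end{align*}
So there is a real $\beta$ with $|Y_2-\beta Y_1|\le C\eps^{-1/2}\Theta|\omega_1-\omega_2|$. The function $y:=y_2-\beta y_1$ solves $(\hat H_s-\omega_1)y=(\omega_2-\omega_1)y_2$, and variation of constants gives
\begin{align*}
\|y\|_{L^2(\Omega)}\le C\eps^{-1}\Theta^2|\omega_1-\omega_2| .
\end{align*}
On the other hand, $y_1$ and $y_2$ are orthonormal in $L^2(\Omega)$ up to $o(1)$, so $\|y\|_{L^2(\Omega)}\ge\frac12$. This proves \eqref{eq:spacing}.

\emph{Step 3: two types of eigenfunctions.} Suppose that for every $|s|\le\eps^{1/5}$ there were an orthogonal projection $\Pi_s$ with $\|\Pi_s-\Pper\|\le\frac14$ and $\|[\hat H_s,\Pi_s]\|\le\eps\Delta$. Let $\zeta\ge0$ be a Schwartz function of integral $1$ whose Fourier transform is supported in $(-1,1)$. Put
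\begin{align*}
\bar\Pi_s:=\int\zeta(t)\,e^{it\hat H_s/\Delta}\,\Pi_s\,e^{-it\hat H_s/\Delta}\,\dd t=\Pi_s+O(\eps).
\end{align*}
Let $\E$ be the spectral projection of $\hat H_s$ for the window $[-\eps^{1/6},\eps^{1/6}]$. By \eqref{eq:spacing}, every normalized eigenfunction $y$ in this window satisfies $\bar\Pi_sy=p_yy$ for a number $p_y$. As $\Pi_s$ is a projection, $p_y$ lies within $O(\eps)$ of $0$ or $1$.

We have $f(-\varphi_s)=1-g+O(|s|)$, so \eqref{eq:Pf} with $\omega=0$ gives
\begin{align}\label{eq:gPi}
\|\E(1-g-\bar\Pi_s)\E\|\le\tfrac14+o(1).
\end{align}
Thus each such $y$ is of one of two types. Either $p_y$ is near $1$ and $\langle y,gy\rangle\le\frac13$, or $p_y$ is near $0$ and $\langle y,gy\rangle\ge\frac23$.

For $s=0$ both types occur with eigenvalues in $[-\eps^{1/4},\eps^{1/4}]$. To see this, cut off a Bloch wave of energy $E_-$ on the scale $\eps^{-1/2}$ around $x=E_-/\eps$. This gives a unit vector $\psi$ with $\|\hat H_0\psi\|\le C\eps^{1/2}$ and $g\psi=0$. Up to $o(1)$, it lies in the span of the eigenfunctions in that smaller window. By \eqref{eq:gPi}, $\langle\psi,\bar\Pi_0\psi\rangle\ge\frac34-o(1)$. Since $\bar\Pi_0$ is diagonal on this span, one of these eigenfunctions is of the first type. The same argument at $E_+$, where $g\psi=\psi$, produces one of the second type.

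\emph{Step 4: a forbidden crossing.} Follow these two eigenvalues as $s$ varies. They depend analytically on $s$, with derivative $\langle y,gy\rangle\in[0,1]$, so they stay in the window $[-\eps^{1/6},\eps^{1/6}]$. By continuity, the derivative of the first remains at most $\frac13$, and that of the second remains at least $\frac23$. They start at most $2\eps^{1/4}$ apart, which is less than $\frac13\eps^{1/5}$. They must therefore meet for some $|s|\le\eps^{1/5}$. This is impossible, since by \eqref{eq:spacing} and continuity they stay at least $\Delta$ apart.

Hence for some $s$, every admissible projection satisfies $\|[\hat H_s,\Pi]\|>\eps\Delta$. Applying the construction with $(1-\eta)\eps$ in place of $\eps$ ensures $\|\varphi_s'\|_\infty\le\eps$. The lower limit in the theorem is thus at least $-(Z_*+C'\eta)/(1-\eta)$, and we let $\eta\to0$.
\end{proof}

\end{document}
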